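\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Sig}{\mathrm{Sig}}
\newcommand{\Sym}{\mathrm{Sym}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Chen--Chow theorems for membranes]{Chen--Chow theorems for signatures of membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the truncated signatures of membranes. Am\'endola, Riffo and Schmitz conjectured that every truncated solution of the two-parameter shuffle identities is the signature of a piecewise bilinear membrane. We prove this at every level, for any number of parameters and over any commutative $\QQ$-algebra. The proof expands primitive elements in a Lyndon basis and realizes the terms by products of commutator paths. The membrane lives on a fixed grid and depends polynomially on the prescribed signature. We also show that, as the dimension of the target grows, the smallest possible side of the grid is asymptotic to the number of segments needed for paths.
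\end{abstract}

\maketitle

\section{Introduction}

Throughout, $d$, $D$ and $k$ are positive integers: the dimension of the target, the number of parameters and the truncation level. We write $[n]=\{1,\dots,n\}$. The letter $K$ stands for a commutative unitary $\QQ$-algebra, and $V=K^d$ has the standard basis $e_1,\dots,e_d$.

\subsection{Path signatures and the Chen--Chow theorem}
The {\bf signature} of a path in $\RR^d$ is the family of its iterated integrals, indexed by words in $d$ letters~\cite{Ch}. The product of two of these integrals is a sum of others over the shuffles of the two words~\cite{Ree}. The {\bf Chen--Chow theorem} says that there is no further constraint at any finite level. Every family of real numbers that is indexed by the words of length at most $k$ and satisfies the shuffle identities comes from a piecewise linear path~\cite{Cho},~\cite[Theorem~7.28]{FV}. This theorem identifies the state space of rough path theory with a free nilpotent group. It is also the starting point of the algebraic geometry of signature tensors~\cite{AFS}.

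\subsection{Membranes and two-parameter shuffles}
Signatures have recently been extended from paths to {\bf membranes}, that is, to maps $X:[0,1]^2\to\RR^d$. The mapping space signature was introduced in~\cite{GLNO} and a discrete signature of images in~\cite{DS}. We study the signature of Diehl, Ebrahimi-Fard, Harang and Tindel~\cite{DEHT}. Its entries are
\begin{equation}
\sigma^{(\tau)}_{i_1\cdots i_j}(X)=\int_{\substack{0\leq s_1\leq\cdots\leq s_j\leq 1\\ 0\leq t_1\leq\cdots\leq t_j\leq 1}}\ \prod_{a=1}^j \partial_{12}X_{i_a}(s_a,t_{\tau(a)})\,ds\,dt,
\label{eq:two}
\end{equation}
where $\tau$ is a permutation of $[j]$. They satisfy shuffle identities in which both parameters are shuffled. Schmitz and Tapia~\cite{ST} found free Lyndon generators for the resulting algebra. Lotter and Schmitz~\cite{LS} studied the matrices given by $j=2$ and $\tau=\mathrm{id}$. When $d=1$ and $\partial_{12}X$ is a probability density, the integrals are, up to normalization, densities of permutation patterns. The dimension of their feasible region was found by Garbe, Kr\'al', Malekshahian and Penaguiao~\cite{GKMP}.

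Am\'endola, Riffo and Schmitz~\cite{ARS} introduced the universal varieties defined by the two-parameter shuffle identities and computed their dimensions. They proposed the following analogue of the Chen--Chow theorem.

\begin{conj}[{\cite[Conjecture 6.10]{ARS}}]
Every real sequence, truncated at level $k$, that satisfies the two-parameter shuffle identities is the truncated signature of a piecewise bilinear membrane.
\label{conj:main}
\end{conj}

They also consider an algebraic version, which asks for piecewise bilinear membranes to fill the universal variety up to Zariski closure. They treat the second level and give computational evidence at higher levels.

The proof for paths rests on the fact that straight segments generate the whole group under concatenation. Membranes can be concatenated along the diagonal, but single bilinear cells do not generate. For $d=2$ and $k=3$ they reach only $18$ of the $41$ dimensions~\cite[Example~6.9]{ARS}. Over $\RR$ their concatenations also satisfy inequalities that do not follow from the shuffle identities (Example~\ref{ex:square}).

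\subsection{From paths to membranes}
In this paper we prove Conjecture~\ref{conj:main} and its algebraic version for all $d$ and $k$. The argument works for maps on $[0,1]^D$ with any $D$, and we present it in this generality. Section~\ref{sec:sig} sets up the notation, and Table~\ref{tb:sum} there compares the earlier results with the new ones.

The main theorem is proved in Section~\ref{sec:q}. A signature is corrected one level at a time, and each correction is a primitive element. In a Lyndon basis, a primitive element is a sum of terms indexed by connected diagrams (Proposition~\ref{pp:prim}). We realize each term by a product of $D$ commutator paths, and the connectedness of the diagram makes all lower levels vanish (Proposition~\ref{pp:net}). It follows that every solution of the shuffle identities over $K$ comes from a grid of side
\[
2^{k+2}(k!)^Dd^{k-1},
\]
with data depending polynomially on the solution (Theorem~\ref{thm:main}).

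In Section~\ref{sec:r} we take $K=\RR$. We show that polynomial membranes of bounded degree also suffice, and we find the least variation of a realizing membrane up to a constant factor (Theorem~\ref{thm:poly}). We then ask how large the grid has to be. Counting parameters only requires a side of order $d^{(k-1)/D}$. For $k\geq2$ the true order is $d^{k-1}$. More precisely, as $d\to\infty$ the smallest side is asymptotic to the number of segments that paths require at level $k$ (Theorem~\ref{thm:grid}).

\section{Signatures and multi-parameter shuffles}
\label{sec:sig}
We first describe the signature in terms of linear orders, which treats all parameters alike. We then record the formulas for piecewise multilinear membranes that will be used later.

\subsection{Patterns and the shuffle identities}
For a finite set $I$, let $\Ord(I)$ be the set of linear orders on $I$. A {\bf pattern} on $I$ is a tuple
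\[
\pi=(c;o_1,\dots,o_D),\qquad c:I\to[d],\quad o_1,\dots,o_D\in\Ord(I).
\]
Its {\bf size} is $|\pi|=|I|$. A pattern can be restricted to a subset of $I$, and a bijection $h:I\to J$ transports $\pi$ to a pattern $h\pi$ on $J$. A function on patterns is {\bf invariant} if it always takes the same value at $\pi$ and $h\pi$. For patterns $\pi,\pi'$ on disjoint sets $I,I'$, let $\Sh(\pi,\pi')$ be the set of patterns on $I\cup I'$ whose restrictions to $I$ and $I'$ are $\pi$ and $\pi'$.

By a {\bf membrane} we mean a map $X:[0,1]^D\to\RR^d$ of the form
\[
X(t)=\int_{[0,t_1]\times\cdots\times[0,t_D]}u,\qquad u\in L^1([0,1]^D,\RR^d).
\]
We call $u=\partial_1\cdots\partial_DX$ its {\bf density}. The signature only involves the density, so this normalization of $X$ loses nothing. For a pattern $\pi$ on $I$, let $\Omega_\pi$ be the set of all $(t_i)_{i\in I}\in([0,1]^D)^I$ such that, for each $r\in[D]$, the $r$-th coordinates of the points $t_i$ increase along $o_r$. The {\bf signature} of $X$ is the invariant function
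\begin{equation}
\sigma(X)(\pi)=\int_{\Omega_\pi}\ \prod_{i\in I}u_{c(i)}(t_i)\,dt,
\label{eq:sig}
\end{equation}
with value $1$ at the empty pattern.

When $D=1$, patterns up to transport are words, and this is the path signature. When $D=2$, a pattern of size $j$ is transported in a unique way to one on $[j]$ whose first order is the natural one. If $\tau(a)$ is then the rank of $a$ in the second order, Eq.~\eqref{eq:sig} becomes Eq.~\eqref{eq:two} with $i_a=c(a)$.

Up to a null set, $\Omega_\pi\times\Omega_{\pi'}$ is the disjoint union of the $\Omega_\rho$ with $\rho\in\Sh(\pi,\pi')$. Hence $s=\sigma(X)$ satisfies the {\bf shuffle identities}
\begin{equation}
s(\pi)s(\pi')=\sum_{\rho\in\Sh(\pi,\pi')}s(\rho).
\label{eq:sh}
\end{equation}
For $D=2$ these are the identities of~\cite{DEHT} and~\cite[Theorem~2.10]{ARS}.

\begin{defn}
\begin{enumerate}
\item Let $U_k(K)$ be the set of invariant $K$-valued functions $s$ on patterns of size at most $k$ that have value $1$ at the empty pattern and satisfy Eq.~\eqref{eq:sh} whenever $|\pi|+|\pi'|\leq k$. When $D=1$ we write $G_k(K)$ for this set.
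\item An invariant $K$-valued function $p$ on patterns of size $j\geq1$ is {\bf primitive} if $\sum_{\rho\in\Sh(\pi,\pi')}p(\rho)=0$ for all non-empty $\pi,\pi'$ with $|\pi|+|\pi'|=j$. Let $P_j(K)$ be the module of these functions.
\end{enumerate}
\end{defn}

Primitivity is a finite system of linear equations over $\QQ$, so $P_j(K)=P_j(\QQ)\ot_\QQ K$. We write $s_j$ for the restriction of a function $s$ to patterns of size $j$. When a signature is compared with an element of $U_k(K)$, it is understood to be truncated at size $k$.

\subsection{Piecewise multilinear membranes}
An {\bf array} with {\bf sides} $m_1,\dots,m_D$ is a map $A:[m_1]\times\cdots\times[m_D]\to V$. A real array determines the membrane whose density is constant on each cell of the uniform $m_1\times\cdots\times m_D$ grid and has integral $A(a)$ over the cell $a$. These are the {\bf piecewise multilinear membranes}, which are piecewise bilinear when $D=2$.

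For $g:I\to\ZZ$ and $o\in\Ord(I)$, put
\[
\omega(g,o)=\begin{cases}\prod_{a}\big(|g^{-1}(a)|!\big)^{-1},& g\text{ is weakly increasing along }o,\\ 0,&\text{otherwise.}\end{cases}
\]
Splitting Eq.~\eqref{eq:sig} according to the cells that contain the points gives
\begin{equation}
\sigma(A)(\pi)=\sum_{f:I\to[m_1]\times\cdots\times[m_D]}\ \prod_{i\in I}A(f(i))_{c(i)}\ \prod_{r=1}^D\omega(f_r,o_r),
\label{eq:arr}
\end{equation}
where $f_1,\dots,f_D$ are the components of $f$. This is a polynomial in the entries of $A$ with rational coefficients, and we take it as the definition of $\sigma(A)$ over any $K$. The shuffle identities are then polynomial identities that hold over $\RR$, so $\sigma(A)\in U_k(K)$ for every $K$. Adding slices of zeros does not change $\sigma(A)$, so the sides of an array can be enlarged at will.

An array with $D=1$ is called a {\bf path}, and its entries are its {\bf steps}. We also use paths $\gamma$ whose $m$ steps lie in the rational span of a finite alphabet $E$. By Eq.~\eqref{eq:arr}, the value of $\sigma(\gamma)$ at a word $w$ is the coefficient $\langle\Sig(\gamma),w\rangle$ of $w$ in the noncommutative series
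\[
\Sig(\gamma)=\exp(\gamma(1))\cdots\exp(\gamma(m))\in\QQ\langle\langle E\rangle\rangle.
\]

For arrays $A$ and $B$, let $A\sqcup B$ be the block diagonal array with $A$ first and $B$ second. Each of its sides is the sum of the corresponding sides of $A$ and $B$.

\begin{defn}
Let $p$ be a function on patterns of size $j\geq1$. An array $B$ {\bf realizes} $p$ if $\sigma(B)_i=0$ for $1\leq i<j$ and $\sigma(B)_j=p$.
\end{defn}

In the next lemma, Item~(\ref{it:cat}) comes from the diagonal form of Chen's identity~\cite{DS},~\cite[Theorem~2.12]{ARS}. Item~(\ref{it:prod}) is the formula of Lotter and Schmitz for product membranes~\cite{LS}, written for all patterns.

\begin{lemma}
\label{lem:basic}
\begin{enumerate}
\item\label{it:diff} If $s,s'\in U_k(K)$ agree in sizes less than $j$, where $1\leq j\leq k$, then $s_j-s'_j\in P_j(K)$.
\item\label{it:cat} Suppose that $B$ realizes a function $p$ on patterns of size $j$. Then for any array $A$,
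\[
\sigma(A\sqcup B)_i=\sigma(A)_i\quad(i<j),\qquad \sigma(A\sqcup B)_j=\sigma(A)_j+p.
\]
In particular, if $A$ realizes a function $p'$ on patterns of size $j$, then $A\sqcup B$ realizes $p'+p$.
\item\label{it:prod} For $r\in[D]$, let $\alpha_r$ be a path with steps in the rational span of an alphabet $E_r$. Put $E=E_1\times\cdots\times E_D$, let $z:E\to V$ be a map, and define an array by
\[
A(a_1,\dots,a_D)=\sum_{y\in E}\alpha_1(a_1)_{y_1}\cdots\alpha_D(a_D)_{y_D}\,z(y).
\]
Then for any pattern $\pi=(c;o_1,\dots,o_D)$ on $I$,
\begin{equation}
\sigma(A)(\pi)=\sum_{y:I\to E}\ \prod_{i\in I}z(y(i))_{c(i)}\ \prod_{r=1}^D\langle\Sig(\alpha_r),y_r(o_r)\rangle,
\label{eq:prod}
\end{equation}
where $y_r(o_r)$ is the word that lists the letters $y_r(i)$, $i\in I$, in the order $o_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{it:diff}). If $\pi,\pi'$ are non-empty and their sizes add up to $j$, then the left hand side of Eq.~\eqref{eq:sh} is the same for $s$ and $s'$. Subtract the two identities.
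\smallskip

(\ref{it:cat}). In Eq.~\eqref{eq:arr} for $A\sqcup B$, a map $f$ contributes only if it sends a subset $J\subseteq I$ to the first block and $I\setminus J$ to the second. The weight $\omega(f_r,o_r)$ is zero unless $J$ is an initial segment of $o_r$. In that case it is the product of the weights of the two restrictions. Thus
\[
\sigma(A\sqcup B)(\pi)=\sum_J\sigma(A)(\pi|_J)\,\sigma(B)(\pi|_{I\setminus J}),
\]
where $J$ runs over the common initial segments of $o_1,\dots,o_D$. For $|I|\leq j$, the second factor vanishes unless $J=I$, or $J=\emptyset$ and $|I|=j$.
\smallskip

(\ref{it:prod}). Substitute the definition of $A$ into Eq.~\eqref{eq:arr} and expand. For fixed $y:I\to E$, the sum over $f$ is the product over $r$ of the sums
\[
\sum_{f_r}\omega(f_r,o_r)\prod_{i\in I}\alpha_r(f_r(i))_{y_r(i)}=\langle\Sig(\alpha_r),y_r(o_r)\rangle.\qedhere
\]
\end{proof}

\begin{table}[ht]
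\centering
\caption{Realization of solutions of the shuffle identities}
\label{tb:sum}
\small
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $D$ & level $k$ & subject & reference\\
\hline\hline
Chen, Chow & $1$ & any & piecewise linear paths & \cite{FV}\\
\hline
\begin{tabular}{c}Am\'endola, Riffo,\\ Schmitz\end{tabular} & $2$ & $2$ & piecewise bilinear membranes & \cite{ARS}\\
\hline
 & any & any & arrays over any $\QQ$-algebra & Theorem~\ref{thm:main}\\
This paper & any & any & polynomial membranes & Theorem~\ref{thm:poly}\\
 & $\geq2$ & $\geq2$ & smallest grid as $d\to\infty$ & Theorem~\ref{thm:grid}\\
\hline
\end{tabular}
\end{table}

\section{The Chen--Chow theorem over $\QQ$-algebras}
\label{sec:q}
By Lemma~\ref{lem:basic}, the task is to realize every primitive function. We first decompose such a function into terms indexed by connected diagrams, and then construct an array for each term.

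\subsection{Lyndon words and connected diagrams}
Let $I$ be a finite set of positive integers. We write an order in $\Ord(I)$ as a word in which every element of $I$ occurs once, and identify it with the corresponding monomial in noncommuting variables $x_i$. Let $L[I]$ be the $\QQ$-span of these monomials.

Cut a word $w\in\Ord(I)$ in front of each letter that is smaller than all the preceding letters. This gives the Chen--Fox--Lyndon factorization $w=\beta_1\cdots\beta_n$. Each factor starts with its smallest letter, and the first letters of the factors decrease. The sets of letters of the factors are the {\bf blocks} of $w$. For a factor $\beta=b_1\cdots b_l$ put
\[
\ell_\beta=[\cdots[[x_{b_1},x_{b_2}],x_{b_3}],\dots,x_{b_l}],
\]
and define $x_w=\ell_{\beta_1}\cdots\ell_{\beta_n}\in L[I]$. For $J\subseteq I$, define linear maps
\[
\Delta_J:L[I]\to L[J]\ot L[I\setminus J],\quad o\mapsto o|_J\ot o|_{I\setminus J},\qquad\quad \varepsilon:L[I]\to\QQ,\quad o\mapsto1.
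\]
The $x_w$ form a Poincar\'e--Birkhoff--Witt basis of a standard kind~\cite{Re}. We include the short verification.

\begin{lemma}
\label{lem:pbw}
\begin{enumerate}
\item\label{it:basis} The $x_w$, $w\in\Ord(I)$, form a basis of $L[I]$.
\item\label{it:cop} If $J$ is a union of blocks of $w$, then $\Delta_J(x_w)=x_{w|_J}\ot x_{w|_{I\setminus J}}$, and $w$ can be recovered from $w|_J$ and $w|_{I\setminus J}$. Otherwise $\Delta_J(x_w)=0$.
\item\label{it:eps} We have $\varepsilon(x_w)=1$ if all blocks of $w$ are singletons, and $\varepsilon(x_w)=0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{it:basis}). The only word of $\ell_\beta$ that starts with its smallest letter is $\beta$, and its coefficient is $1$. So $x_w$ is $w$ plus a combination of lexicographically larger words.
\smallskip

(\ref{it:cop}). The map $\Delta_J$ is a multihomogeneous component of the algebra homomorphism $\Delta$ given by $\Delta(x_i)=x_i\ot1+1\ot x_i$. Since $\Delta(\ell_\beta)=\ell_\beta\ot1+1\ot\ell_\beta$, the element $\Delta(x_w)$ is the sum over all ways of distributing the $\ell_{\beta_a}$ between the two tensor factors, keeping their order. If $J$ is a union of blocks, then the factors of $w|_J$ and $w|_{I\setminus J}$ are those of $w$. We recover $w$ by sorting them by their first letters.
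\smallskip

(\ref{it:eps}). Setting all $x_i$ equal to $1$ kills every commutator.
\end{proof}

\begin{defn}
A {\bf diagram} on $[j]$ is a tuple $\Gamma=(w_1,\dots,w_D)\in\Ord([j])^D$. Its {\bf nodes} are the pairs $v=(r,B)$, where $r\in[D]$ and $B$ is a block of $w_r$. We write $i\in v$ for $i\in B$. A subset of $[j]$ is {\bf closed} if it is a union of blocks of $w_r$ for every $r$. The diagram is {\bf connected} if $\emptyset$ and $[j]$ are the only closed subsets. We put $x_\Gamma=x_{w_1}\ot\cdots\ot x_{w_D}$.
\end{defn}

We identify a $K$-valued function $\varphi$ on the patterns on $[j]$ with the tensor
\[
\sum_{c,o_1,\dots,o_D}\varphi(c;o_1,\dots,o_D)\ o_1\ot\cdots\ot o_D\ot(e_{c(1)}\ot\cdots\ot e_{c(j)})
\]
in $L[[j]]^{\ot D}\ot_\QQ V^{\ot j}$. It gives rise to an invariant function on all patterns of size $j$, namely
\[
\Sym(\varphi)(\pi)=\sum_{h}\varphi(h\pi),
\]
where $h$ runs over the bijections from the underlying set of $\pi$ to $[j]$.

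Connected tuples of set partitions also appear in the description by Aguiar and Mahajan of Hadamard products of free commutative monoids~\cite{AM}. The form we need is the following.

\begin{prop}
\label{pp:prim}
Let $p\in P_j(K)$. There are unique tensors $T_\Gamma\in V^{\ot j}$ such that, on the patterns on $[j]$,
\begin{equation}
p=\sum_{\Gamma\ \mathrm{connected}}x_\Gamma\ot T_\Gamma.
\label{eq:exp}
\end{equation}
They depend linearly on $p$, with rational coefficients. On all patterns of size $j$ we have $p=\sum_\Gamma\Sym(x_\Gamma\ot T_\Gamma/j!)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:pbw}.(\ref{it:basis}), $p$ has a unique expansion $\sum_\Gamma x_\Gamma\ot T_\Gamma$ over all diagrams. Let $J$ be a non-empty proper subset of $[j]$. The coefficients of $(\Delta_J^{\ot D}\ot\mathrm{id})(p)$ are the sums $\sum_{\rho\in\Sh(\pi,\pi')}p(\rho)$, where $\pi$ is a pattern on $J$ and $\pi'$ is a pattern on its complement. So this tensor is zero.

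By Lemma~\ref{lem:pbw}.(\ref{it:cop}), $\Delta_J^{\ot D}$ kills $x_\Gamma$ when $J$ is not closed for $\Gamma$, and sends the remaining $x_\Gamma$ to distinct elements of a basis. Hence $T_\Gamma=0$ whenever $J$ is closed for $\Gamma$. This proves Eq.~\eqref{eq:exp}. The last assertion holds because $p$ is invariant, so that $\Sym(p)=j!\,p$.
\end{proof}

\subsection{Products of commutator paths}
We start from the commutator paths of the classical proof of Chow's theorem. What matters here is that every non-constant term of their signatures contains all the letters.

\begin{lemma}
\label{lem:comm}
Let $y_1,\dots,y_l$ be distinct letters. There is a path $\gamma$ with at most $2^{l+1}$ steps, each of the form $\pm y_a$, such that
\[
\Sig(\gamma)=1+[\cdots[y_1,y_2],\dots,y_l]+R,
\]
where every word of $R$ has length greater than $l$ and contains each of $y_1,\dots,y_l$.
\end{lemma}

\begin{proof}
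For $l=1$ take the single step $y_1$. Let $\gamma'$ be the path for $y_1,\dots,y_{l-1}$. Form $\gamma$ from $\gamma'$, the step $y_l$, the path $\gamma'$ run backwards, and the step $-y_l$. By induction $\gamma$ has $3\cdot2^{l-1}-2$ steps. With $g=\Sig(\gamma')=1+a$ and $h=\exp(y_l)=1+b$ we have
\[
\Sig(\gamma)=ghg^{-1}h^{-1}=1+(ab-ba)g^{-1}h^{-1}.
\]
Every word of $a$ contains $y_1,\dots,y_{l-1}$, and every word of $b$ contains $y_l$. The lowest term of $(ab-ba)g^{-1}h^{-1}$ is the bracket of the lowest terms of $a$ and $b$.
\end{proof}

The next proposition is the main construction. For Theorem~\ref{thm:main} we only need the case $n=1$, in which $T$ is a pure tensor. Larger $n$ will be used in Section~\ref{ss:grid}.

\begin{prop}
\label{pp:net}
Let $\Gamma=(w_1,\dots,w_D)$ be a connected diagram on $[j]$. For each node $v$, let $\Xi_v$ be a non-empty set of at most $n$ labels. For each $i\in[j]$, let $z_i:\prod_{v\ni i}\Xi_v\to V$ be a map, and regard it as a function on $\Xi=\prod_v\Xi_v$. Put
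\[
T=\sum_{\xi\in\Xi}z_1(\xi)\ot\cdots\ot z_j(\xi).
\]
Then $\Sym(x_\Gamma\ot T)$ is realized by an array with sides at most $2^{j+1}n$. For fixed $\Gamma$ and $\Xi$, its entries are rational linear combinations of the values of the $z_i$.
\end{prop}

\begin{proof}
For $r\in[D]$ and $i\in[j]$, let $v_r(i)$ be the node $(r,B)$ that contains $i$. Consider the alphabets
\[
E_r=\{(i,\eta)\mid i\in[j],\ \eta\in\Xi_{v_r(i)}\}.
\]
We call $i$ the {\bf index} and $\eta$ the {\bf label} of the letter $(i,\eta)$.

Let $v=(r,B)$ be the node given by a factor $b_1\cdots b_l$ of $w_r$, and let $\eta\in\Xi_v$. Let $\gamma_{v,\eta}$ be the path of Lemma~\ref{lem:comm} for the letters $(b_1,\eta),\dots,(b_l,\eta)$, and let $\ell_{v,\eta}$ be their iterated bracket. Let $\alpha_r$ be the concatenation of all the paths $\gamma_{v,\eta}$ with $v$ of the form $(r,B)$. The nodes are taken in the order of the factors of $w_r$, and the labels of one node in any order. The number of steps of $\alpha_r$ is at most $n\sum_B2^{|B|+1}\leq2^{j+1}n$.

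Expand $\Sig(\alpha_r)$ as the product of the series $\Sig(\gamma_{v,\eta})$. By Lemma~\ref{lem:comm}, every non-constant term of $\Sig(\gamma_{v,\eta})$ involves exactly the indices in $v$. This has two consequences.
\begin{enumerate}
\item[(A)] If a word has a non-zero coefficient in $\Sig(\alpha_r)$, then the set of its indices is a union of blocks of $w_r$.
\item[(B)] Let $y$ be a word whose sequence of indices is an order $o\in\Ord([j])$. Then $\langle\Sig(\alpha_r),y\rangle=\langle x_{w_r},o\rangle$ if the labels in $y$ are constant on each block of $w_r$, and $\langle\Sig(\alpha_r),y\rangle=0$ otherwise.
\end{enumerate}
To see (B), note that each index occurs in $y$ exactly once. So for each node $v=(r,B)$, exactly one of the series $\Sig(\gamma_{v,\eta})$ contributes a non-constant term, and this term comes from $\ell_{v,\eta}$. The relevant part of $\Sig(\alpha_r)$ is therefore the ordered product over $v$ of the sums $\sum_\eta\ell_{v,\eta}$.

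Now define $z:E_1\times\cdots\times E_D\to V$ by
\[
z\big((i_1,\eta_1),\dots,(i_D,\eta_D)\big)=
\begin{cases}z_i(\eta_1,\dots,\eta_D),& i_1=\cdots=i_D=i,\\ 0,&\text{otherwise.}\end{cases}
\]
Let $A$ be the array of Lemma~\ref{lem:basic}.(\ref{it:prod}). Let $\pi=(c;o_1,\dots,o_D)$ be a pattern on a set $I$ with $1\leq|I|\leq j$, and consider a non-zero term of Eq.~\eqref{eq:prod}.

By the definition of $z$, for each $a\in I$ the letters $y_1(a),\dots,y_D(a)$ have a common index $h(a)$. By (A), the non-empty set $h(I)$ is closed. Since $\Gamma$ is connected, $h(I)=[j]$. Thus there is no non-zero term when $|I|<j$, and $\sigma(A)$ vanishes in sizes $1,\dots,j-1$.

When $|I|=j$, the map $h$ is a bijection. By (B), the labels are constant on each node, so they are given by an element $\xi\in\Xi$. Conversely, every pair $(h,\xi)$ determines one map $y$. Using (B) again, we get
\[
\sigma(A)(\pi)=\sum_h\ \prod_{r=1}^D\langle x_{w_r},h(o_r)\rangle\ \sum_{\xi\in\Xi}\ \prod_{a\in I}z_{h(a)}(\xi)_{c(a)}=\sum_h(x_\Gamma\ot T)(h\pi).
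\]
This is $\Sym(x_\Gamma\ot T)(\pi)$, as required.
\end{proof}

\begin{exam}
\label{ex:square}
Let $D=j=2$, $n=1$ and $\Gamma=(12,12)$. Both paths $\alpha_r$ go once around the unit square, and the array is
\[
A=\begin{pmatrix} z_1&0&-z_1&0\\ 0&z_2&0&-z_2\\ -z_1&0&z_1&0\\ 0&-z_2&0&z_2\end{pmatrix},\qquad z_1,z_2\in V.
\]
Its first level vanishes. In the notation of Eq.~\eqref{eq:two}, its second level is
\[
\sigma^{(12)}=-\sigma^{(21)}=z_1\ot z_2+z_2\ot z_1.
\]
For $d=1$ and $z_1=z_2=1$ we get $\sigma^{(21)}=-2$. In contrast, a real diagonal array with entries $a_1,\dots,a_m$ has $\sigma^{(21)}=\frac14\sum a_i^2\geq0$.
\end{exam}

\begin{coro}
\label{co:real}
Every $p\in P_j(K)$ is realized by an array $R_j(p)$ with all sides equal to $2^{j+1}(j!)^Dd^{j-1}$. Its entries are affine functions of $p$ with rational coefficients, and these functions do not depend on $K$.
\end{coro}

\begin{proof}
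By Proposition~\ref{pp:prim}, $p$ is a sum of at most $(j!)^D$ terms $\Sym(x_\Gamma\ot T)$, where $\Gamma$ is connected and $T$ is linear in $p$. Write each $T$ as a sum of $d^{j-1}$ pure tensors,
\[
T=\sum_{c:[j-1]\to[d]}e_{c(1)}\ot\cdots\ot e_{c(j-1)}\ot T(c),\qquad T(c)\in V.
\]
Apply Proposition~\ref{pp:net} with $n=1$ to each of them. Concatenate the resulting arrays in a fixed order, using Lemma~\ref{lem:basic}.(\ref{it:cat}), and pad with zeros.
\end{proof}

\subsection{Signatures of piecewise multilinear membranes}
We can now prove the main theorem. Define
\[
\Psi(p_1,\dots,p_k)=R_1(p_1)\sqcup\cdots\sqcup R_k(p_k),\qquad p_j\in P_j(K).
\]
The sides of this array are at most
\begin{equation}
N_0=2^{k+2}(k!)^Dd^{k-1}.
\label{eq:n0}
\end{equation}

\begin{theorem}
\label{thm:main}
Let $K$ be a commutative $\QQ$-algebra.
\begin{enumerate}
\item\label{it:iso} The map $\theta=\sigma\circ\Psi:P_1(K)\times\cdots\times P_k(K)\to U_k(K)$ is a bijection. Both $\theta$ and $\theta^{-1}$ are given by polynomials with rational coefficients that do not depend on $K$.
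\item\label{it:onto} Every $s\in U_k(K)$ is the signature of an array with all sides equal to $N_0$, whose entries are polynomials in $s$ with rational coefficients.
\end{enumerate}
In particular, taking $K=\RR$ and $D=2$, Conjecture~\ref{conj:main} is true for all $d$ and $k$.
\end{theorem}

\begin{proof}
(\ref{it:iso}). Let $A_0$ be a zero array, and put $A_j=R_1(p_1)\sqcup\cdots\sqcup R_j(p_j)$. By Lemma~\ref{lem:basic}.(\ref{it:cat}),
\[
\sigma(A_k)_j=\sigma(A_j)_j=\sigma(A_{j-1})_j+p_j,\qquad 1\leq j\leq k.
\]
So for $s\in U_k(K)$, the equation $\theta(p_1,\dots,p_k)=s$ is equivalent to the system
\begin{equation}
p_j=s_j-\sigma(A_{j-1})_j,\qquad 1\leq j\leq k.
\label{eq:rec}
\end{equation}
The right hand side involves only $s$ and $p_1,\dots,p_{j-1}$. Hence there is at most one solution.

Suppose that primitive functions $p_1,\dots,p_{j-1}$ satisfy the first $j-1$ equations. Then $\sigma(A_{j-1})$ agrees with $s$ in sizes less than $j$. By Lemma~\ref{lem:basic}.(\ref{it:diff}), the function $p_j$ defined by Eq.~\eqref{eq:rec} is primitive. So a solution exists. Corollary~\ref{co:real} and Eq.~\eqref{eq:arr} show that $\theta$ is polynomial, and Eq.~\eqref{eq:rec} then shows that $\theta^{-1}$ is polynomial.
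\smallskip

(\ref{it:onto}). Take $\Psi(\theta^{-1}(s))$ and pad it with zeros.
\end{proof}

For $D=2$, it was already known that the solutions of the shuffle identities form an affine space~\cite{ST,ARS}. The new content of the theorem is that this space is parametrized by membranes. The algebraic version of the conjecture follows at the level of ideals.

\begin{coro}
\label{co:ideal}
Let $m_1,\dots,m_D\geq N_0$. Let $F$ be a complex polynomial in the coordinates $s(\pi)$, $1\leq|\pi|\leq k$, with one variable for each pattern up to transport. Then $F$ vanishes on the signatures of all real arrays with sides $m_1,\dots,m_D$ if and only if it lies in the ideal generated by the shuffle identities of total size at most $k$.
\end{coro}

\begin{proof}
Elements of the ideal vanish on signatures. Conversely, if $F$ vanishes on the signatures of these real arrays, then $F\circ\sigma$ is the zero polynomial. Let $K$ be the quotient of the polynomial ring $\CC[s(\pi)]$ by the ideal, and let $s\in U_k(K)$ be the tautological point. By Theorem~\ref{thm:main}, $s=\sigma(A)$ for an array $A$ over $K$ with the given sides. Hence $F(s)=F(\sigma(A))=0$ in $K$.
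\end{proof}

Applied to polynomials in the coordinates of size exactly $k$, the corollary says that the level $k$ signature variety of these membranes is the universal variety, obtained from the shuffle identities by eliminating the lower levels.

\section{Chen--Chow theorems over $\RR$}
\label{sec:r}
In this section $K=\RR$. We first pass from piecewise multilinear membranes to polynomial ones, and then compare the grid needed for membranes with the number of steps needed for paths.

\subsection{Variation and polynomial membranes}
For a membrane $X$ with density $u$, and for $s\in U_k(\RR)$, put
\[
\|X\|=\sum_{c=1}^d\int|u_c|,\qquad |s|=\max_{1\leq|\pi|\leq k}|s(\pi)|^{1/|\pi|}.
\]
By Eq.~\eqref{eq:sig} and a telescoping sum, for a pattern $\pi$ of size $j\geq1$,
\begin{equation}
\begin{aligned}
|\sigma(X)(\pi)|&\leq\|X\|^j,\\
|\sigma(X)(\pi)-\sigma(X')(\pi)|&\leq j\max(\|X\|,\|X'\|)^{j-1}\|X-X'\|.
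\end{aligned}
\label{eq:lip}
\end{equation}
The dilations $(\delta_ts)(\pi)=t^{|\pi|}s(\pi)$, $t>0$, preserve $U_k(\RR)$. They satisfy $\sigma(tX)=\delta_t\sigma(X)$ and $|\delta_ts|=t|s|$. Let $\mathbf1\in U_k(\RR)$ be the signature of the zero membrane.

\begin{theorem}
\label{thm:poly}
There are constants $C$ and $n$, depending only on $d$, $D$ and $k$, such that the following statements hold for every $s\in U_k(\RR)$.
\begin{enumerate}
\item\label{it:var} Every membrane with signature $s$ has $\|X\|\geq|s|$. Some piecewise multilinear membrane on the grid of side $N_0$ has signature $s$ and $\|X\|\leq C|s|$.
\item\label{it:pol} Some polynomial membrane of degree at most $n$ in each variable has signature $s$.
\end{enumerate}
\end{theorem}

\begin{proof}
(\ref{it:var}). The lower bound follows from Eq.~\eqref{eq:lip}. The set of $s\in U_k(\RR)$ with $|s|=1$ is compact, and the membrane of Theorem~\ref{thm:main}.(\ref{it:onto}) depends continuously on $s$. So its norm is bounded on this set by a constant $C$. Dilation gives the claim for all $s\neq\mathbf1$, and for $s=\mathbf1$ we take $X=0$.
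\smallskip

(\ref{it:pol}). Fix a Euclidean norm on $P_1(\RR)\times\cdots\times P_k(\RR)$. Let $\mathcal B$ be the closed ball of radius $2$ around $p_0=\theta^{-1}(\mathbf1)$. The density of $\Psi(p)$ is a linear combination of the indicator functions of finitely many fixed cells. Its coefficients are continuous in $p$, hence bounded on $\mathcal B$.

Replace each indicator function by a fixed polynomial that is close to it in $L^1$. This gives polynomial membranes $X_p$ that depend continuously on $p$ and have degree at most some $n$. Put $f(p)=\theta^{-1}(\sigma(X_p))$. By Eq.~\eqref{eq:lip} and the uniform continuity of $\theta^{-1}$ on bounded sets, we can choose the polynomials so that $\|f(p)-p\|\leq1$ on $\mathcal B$.

If $\|q-p_0\|\leq1$, then $p\mapsto q+p-f(p)$ is a continuous map from $\mathcal B$ to itself. By Brouwer's theorem it has a fixed point $p$, and then $\sigma(X_p)=\theta(q)$. Since $\theta$ is a homeomorphism, the signatures of polynomial membranes of degree at most $n$ form a neighborhood of $\mathbf1$ in $U_k(\RR)$. This set is stable under dilations, and $\delta_ts\to\mathbf1$ as $t\to0$ for every $s$. Hence it is all of $U_k(\RR)$.
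\end{proof}

\subsection{The size of the grid}
\label{ss:grid}
From now on $D\geq2$ and $k\geq2$. Call $(m_1,\dots,m_D)$ {\bf universal} if every element of $U_k(\RR)$ is the signature of a real array with these sides. Let $N(d,D,k)$ be the least $m$ for which $(m,\dots,m)$ is universal. Let $M(d,k)$ be the least $m$ such that every element of $G_k(\RR)$ is the signature of a path with $m$ steps.

The group $G_k(\RR)$ is polynomially isomorphic, by the logarithm, to the free Lie algebra on $d$ generators truncated at degree $k$. By Witt's formula~\cite{Re}, its dimension is $\lambda_{d,k}=d^k/k+O_k(d^{k-1})$. A polynomial map from $\RR^{dm}$ onto it can exist only if $dm\geq\lambda_{d,k}$. Together with Theorem~\ref{thm:main} for one parameter, this gives
\begin{equation}
\lambda_{d,k}/d\leq M(d,k)\leq2^{k+2}k!\,d^{k-1}.
\label{eq:m}
\end{equation}

We relate membranes and paths through {\bf marginals}. For $r\in[D]$ and a function $\varphi$ on patterns, let $\mu_r\varphi$ be the function on one-parameter patterns obtained by summing over all the orders except $o_r$. For an array $A$, let $\mu_rA$ be the path whose $a$-th step is the sum of the entries of $A$ with $r$-th coordinate $a$. Since $\sum_o\omega(g,o)=1$ for every $g$, Eq.~\eqref{eq:arr} gives
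\begin{equation}
\mu_r\sigma(A)=\sigma(\mu_rA).
\label{eq:marg}
\end{equation}
In the other direction, a path $\gamma$ can be viewed as an array $\iota_r\gamma$ whose sides other than the $r$-th are $1$. Then $\mu_r\iota_r\gamma=\gamma$, and on patterns of size $j$,
\begin{equation}
\sigma(\iota_r\gamma)(c;o_1,\dots,o_D)=(j!)^{1-D}\,\sigma(\gamma)(c;o_r).
\label{eq:iota}
\end{equation}

A diagram $(w_1,\dots,w_D)$ is a {\bf star} if one $w_r$ has a single block and all the other $w_{r'}$ have only singleton blocks. The next lemma shows that the stars are detected by the marginals, and that all the other connected diagrams can be realized on a smaller grid. Put
\[
\kappa=\max(k-2,\,1/2).
\]

\begin{lemma}
\label{lem:star}
\begin{enumerate}
\item\label{it:mprim} If $p\in P_k(\RR)$, then each $\mu_rp$ is primitive for one parameter. If $\mu_rp=0$ for all $r$, then $T_\Gamma=0$ in Eq.~\eqref{eq:exp} for every star $\Gamma$.
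\item\label{it:nonstar} Let $\Gamma$ be a connected diagram on $[k]$ that is not a star, and let $T\in V^{\ot k}$. Then $\Sym(x_\Gamma\ot T)$ is realized by an array with sides at most $2^{k+2}d^\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{it:mprim}). For the first claim, sum the identity $\sum_{\rho\in\Sh(\pi,\pi')}p(\rho)=0$ over all the orders of $\pi$ and $\pi'$ other than the $r$-th ones.

In tensor notation, $\mu_r$ applies $\varepsilon$ to every factor $L[[k]]$ except the $r$-th. By Lemma~\ref{lem:pbw}.(\ref{it:eps}),
\[
\mu_rp=\sum_\Gamma x_{w_r}\ot T_\Gamma,
\]
where $\Gamma$ runs over the connected diagrams in which all $w_{r'}$ with $r'\neq r$ have only singleton blocks. These are exactly the stars in which $w_r$ has a single block. Such a star is determined by $w_r$, since only the decreasing word has all its blocks singletons. The second claim now follows from Lemma~\ref{lem:pbw}.(\ref{it:basis}).
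\smallskip

(\ref{it:nonstar}). Call a node large if it has at least two elements. There is a large node, because $\Gamma$ is connected and $k\geq2$. If it met no other large node, then it would be closed, hence equal to $[k]$, and $\Gamma$ would be a star. So there are two distinct large nodes $v,v'$ with a common element. We apply Proposition~\ref{pp:net} with a single label at every node other than $v$ and $v'$.

Suppose that $k=2$, so that both $v$ and $v'$ contain $1$ and $2$. Put $q=\lceil\sqrt d\,\rceil$ and $\Xi_v=\Xi_{v'}=[q]$, and fix an injection $[d]\to[q]^2$. Write $T=\sum_{c=1}^de_c\ot T(c)$. If $(\eta,\eta')$ is the image of $c$, put $z_1(\eta,\eta')=e_c$ and $z_2(\eta,\eta')=T(c)$. Let both maps be zero elsewhere. Proposition~\ref{pp:net} gives an array with sides at most $8q\leq16\sqrt d$.

Suppose that $k\geq3$. We may assume that $v$ and $v'$ together contain at least three elements. Indeed, otherwise they have the same two-element underlying set. This set is not closed, so some node meets both it and its complement, and we use that node in place of $v'$. We can therefore choose distinct elements $i,i',i''$ with $i,i'\in v$ and $i,i''\in v'$.

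Let $J$ be the complement of $\{i,i',i''\}$ in $[k]$. Expanding $T$ in the standard basis in all positions except $i$, we obtain
\[
T=\sum_{c:J\to[d]}\ \sum_{\eta,\eta'\in[d]}z_1^c(\eta,\eta')\ot\cdots\ot z_k^c(\eta,\eta'),
\]
where
\[
z_a^c=e_{c(a)}\quad(a\in J),\qquad z^c_{i'}=e_\eta,\qquad z^c_{i''}=e_{\eta'},
\]
and $z_i^c(\eta,\eta')\in V$ is the corresponding coefficient of $T$. Take $\Xi_v=\Xi_{v'}=[d]$, with $\eta$ the label of $v$ and $\eta'$ the label of $v'$. Each $z_a^c$ depends only on labels of nodes that contain $a$. So Proposition~\ref{pp:net} applies to each of the $d^{k-3}$ inner sums and gives an array with sides at most $2^{k+1}d$. The concatenation of these arrays has sides at most $2^{k+1}d^{k-2}$.
\end{proof}

\begin{theorem}
\label{thm:grid}
Let $D\geq2$ and $k\geq2$.
\begin{enumerate}
\item\label{it:low} If $(m_1,\dots,m_D)$ is universal, then $m_r\geq M(d,k)$ for every $r$.
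\item\label{it:up} If $m_r\geq M(d,k)+2^{k+3}(k!)^Dd^\kappa$ for every $r$, then $(m_1,\dots,m_D)$ is universal.
\end{enumerate}
In particular, for fixed $D$ and $k$, the number $N(d,D,k)$ has order of magnitude $d^{k-1}$, and
\[
\lim_{d\to\infty}\frac{N(d,D,k)}{M(d,k)}=1.
\]
\end{theorem}

\begin{proof}
(\ref{it:low}). Let $g\in G_k(\RR)$, and choose a path $\gamma$ with signature $g$. By assumption, $\sigma(\iota_r\gamma)$ agrees up to size $k$ with the signature of an array $A$ with sides $m_1,\dots,m_D$. By Eq.~\eqref{eq:marg}, the path $\mu_rA$ has signature $g$. It has $m_r$ steps.
\smallskip

(\ref{it:up}). Let $s\in U_k(\RR)$. Theorem~\ref{thm:main} at level $k-1$ gives an array $A$, with sides at most $2^{k+1}((k-1)!)^Dd^{k-2}$, whose signature agrees with $s$ in sizes less than $k$. By Lemma~\ref{lem:basic}, the function $p=s_k-\sigma(A)_k$ is primitive, and it remains to realize $p$.

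Fix $r$. By Lemma~\ref{lem:star}.(\ref{it:mprim}), there is an element of $G_k(\RR)$ that vanishes in sizes $1,\dots,k-1$ and equals $\mu_rp$ in size $k$. Let $\gamma_r$ be a path with $M(d,k)$ steps and this signature. By Eq.~\eqref{eq:iota}, the array $\iota_r\gamma_r$ realizes a function $q_r$ on patterns of size $k$. This function is primitive by Lemma~\ref{lem:basic}.(\ref{it:diff}), and $\mu_rq_r=\mu_rp$ by Eq.~\eqref{eq:marg}. Since $k\geq2$, the steps of $\gamma_r$ add up to zero. So for $r'\neq r$ the path $\mu_{r'}\iota_r\gamma_r$ is a single zero step, and $\mu_{r'}q_r=0$.

The array $B=\iota_1\gamma_1\sqcup\cdots\sqcup\iota_D\gamma_D$ has all sides equal to $M(d,k)+D-1$ and realizes $q_1+\cdots+q_D$. The remainder $p'=p-q_1-\cdots-q_D$ is primitive and has zero marginals. By Proposition~\ref{pp:prim} and Lemma~\ref{lem:star}, $p'$ is realized by an array $B'$ with sides at most $2^{k+2}(k!)^Dd^\kappa$.

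Thus $A\sqcup B\sqcup B'$ has signature $s$. Its sides exceed $M(d,k)$ by at most
\[
2^{k+1}((k-1)!)^Dd^{k-2}+D-1+2^{k+2}(k!)^Dd^\kappa\leq2^{k+3}(k!)^Dd^\kappa.
\]

The last assertion follows from the two bounds and Eq.~\eqref{eq:m}, because $\kappa<k-1$.
\end{proof}

We close by comparing Theorem~\ref{thm:grid} with a count of parameters. For fixed $D$ and $k$, the space $U_k(\RR)$ has dimension $O(d^k)$, while an array with all sides $m$ has $dm^D$ parameters. This count is already met when $m$ has order $d^{(k-1)/D}$. The theorem shows that the real obstruction lies on the boundary. The marginals of a membrane are its restrictions to the $D$ edges of the cube that meet at $(1,\dots,1)$, and each of them must be able to carry an arbitrary path signature. All the remaining data fit on a grid of lower order. We have not tried to optimize the dependence on $k$ and $D$, and the exact values of $M(d,k)$ and $N(d,D,k)$ are not determined here. It would be interesting to know whether they are equal for all large $d$.

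\end{document}
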